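# Non-Gaussian Fluctuations, Trajectory Entropy, and the Accuracy of Ziegler's Maximum Entropy Production

Claude

*Autonomous unpublished manuscript*

Maximization of trajectory entropy is compared with Ziegler's maximization of entropy production for a system with detailed balance, any number of parameters, non-Gaussian fluctuations, and an arbitrary deviation from equilibrium. At fixed kinetic coefficients, Ziegler's maximum is shown to exceed the entropy production of the most probable flux by at most an explicit factor $R(A)$, where $A$ is the largest entropy produced in one elementary event. The factor is the best possible for every $A$. For symmetric kinetics, $R-1\sim A^4/2304$ at small $A$ and $R\sim A/(8\ln A)$ at large $A$. The best factor is also found for arbitrary monotone kinetics. A necessary and sufficient condition for exact agreement of the two methods is obtained. For mass-action and Markov networks with at least two independent fluxes, exact agreement is shown to fail at almost every force.

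## 1 Introduction

Ziegler's form of the maximum entropy production principle (MEPP) is a rule for finding fluxes from forces [1-3]. At a given force $X$, it selects the flux $J$ that maximizes the entropy production $\Sigma(J)$ under the condition $\Sigma(J)=X\cdot J$. Statistical physics has its own rule: the observed flux is the one with the largest trajectory entropy. Dewar [4] sought to derive the first rule from the second, but his argument was found to be confined to linear response [5, 6]. Seleznev and Martyushev [7] applied both rules to one model with two parameters, Gaussian fluctuations, and a small deviation from equilibrium. They showed that both give Onsager's linear relations.

The statistical rule has since become well understood in the nonlinear region. Maes and Netočný [8] and Mielke, Peletier, and Renger [9, 10] showed that the most probable flux is the gradient of a dissipation potential, which contains a hyperbolic cosine in the case of jump processes.

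Much less is known about Ziegler's rule in this region. Hackl and Fischer [11] and Janečka and Pavelka [12] compared it with the use of a dissipation potential. The two agree if the dissipation is homogeneous or depends only on the norm of a single force, and they disagree in some examples, including a pair of chemical reactions [12]. Polettini [13] derived higher-order reciprocal relations from Ziegler's rule, found a three-state system that violates them, and expected systems that obey them to be very rare. Martyushev and Seleznev [14] replied that the principle does not apply to collections of independent processes, and described its nonlinear version as a working hypothesis.

These works provide compatibility equations, sufficient conditions, and counterexamples. We know of none that bounds the possible error of the principle, or that identifies the fluctuation laws for which it is exact. The aim of this paper is to solve both problems for a model that contains the model of [7] as a special case.

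Section 2 sets up the model and collects known relations. Section 3 estimates the trajectory entropy of the flux chosen by Ziegler's rule. Section 4 contains the main result, the best possible bound on Ziegler's maximum. Section 5 determines when the two rules agree exactly. The conclusion summarizes the results and their limits.

## 2 Jump model and nonlinear thermodynamic relations

Let a system of size $N$ be described by a vector $\alpha$ of $n\ge2$ parameters and have the entropy $NS(\alpha)$, in units of Boltzmann's constant. As in [7], we study the response over a short time $\tau$, during which the force $X=\nabla S(\alpha_0)\neq0$ is taken to be constant. The random flux is $J=(\alpha-\alpha_0)/\tau$.

The increment $\alpha-\alpha_0$ is the sum of two independent parts. The first is Gaussian, with mean $GX\tau$ and covariance $2G\tau/N$, where $G$ is a symmetric non-negative matrix. The second consists of Poisson jumps $r/N$, which occur at the rate $Nw_r(r\cdot X)\,\nu(dr)$. Here $\nu$ is a finite measure with bounded support, symmetric under $r\to-r$ and having no mass at $r=0$. The function $w_r(x)$ is positive and continuous in $(r,x)$. The range of $G$ and the support of $\nu$ together span $\mathbb R^n$.¹

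A jump produces the entropy $x=r\cdot X$, so detailed balance reads

$$w_r(x)=e^x\,w_{-r}(-x).\tag{1}$$

The deviation from equilibrium will be measured by the largest elementary affinity,

$$A=\max_{r\in\operatorname{supp}\nu}|r\cdot X|,\tag{2}$$

with $A=0$ if there are no jumps.

We consider two classes of kinetics. **Symmetric kinetics** has $w_r(x)=e^{x/2}$. This is the form that appears in [8-10]. At a given state, any rates obeying (1), including mass-action rates, can be written in this form by moving the factor $w_r(x)e^{-x/2}$, which is even in $r$, into $\nu$. **Monotone kinetics** requires only that each $w_r$ be non-decreasing. This wider class includes the Metropolis and Glauber rates and the Butler–Volmer rates with any transfer coefficients in $[0,1]$.

The kinetic coefficients $G,\nu,w$ may depend on $\alpha_0$. As in [1, 7], they are held fixed when the flux is varied. A different convention is examined at the end of Section 5.

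For this model, $\ln \mathbb E\,e^{N\tau\xi\cdot J}=N\tau H(\xi)$, where

$$H(\xi)=\xi\cdot G(X+\xi)+\int(e^{\xi\cdot r}-1)\,w_r(r\cdot X)\,\nu(dr).\tag{3}$$

This function is finite and differentiable everywhere. By the Gärtner–Ellis theorem [15], $J$ therefore obeys a large deviation principle as $N\tau\to\infty$, and its rate function is the Legendre transform of $H$. The trajectory entropy per unit $N\tau$, counted from its maximum, is thus

$$s(J|X)=-\sup_\xi\,[\xi\cdot J-H(\xi)]\le0.\tag{4}$$

Equation (1) gives $H(\xi)=H(-X-\xi)$, and hence

$$s(J|X)-s(-J|X)=X\cdot J.\tag{5}$$

The maximum $s=0$ is reached only at $J=\nabla H(0)$. So the most probable flux is

$$J^*(X)=GX+\int r\,f_r(r\cdot X)\,\nu(dr),\tag{6}$$

where

$$2f_r(x)=w_r(x)(1-e^{-x})=w_{-r}(-x)(e^x-1).\tag{7}$$

In both classes $f_r(0)=0$, $f_r(-x)=-f_{-r}(x)$, and $f_r$ is strictly increasing.

It is convenient to treat the two terms of (6) alike. We call each jump vector a channel. We also write $G=\sum_i r_ir_i^{T}$ and call each $r_i$ a Gaussian channel, with $f(x)=x$. Let $\langle\cdot\rangle$ denote the sum over Gaussian channels plus the integral over $\nu$. For a trial force $Y$, put $y=r\cdot Y$ and $F(y)=\int_0^yf$. Then

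$$J^*(Y)=\nabla\Phi(Y),\qquad\Phi(Y)=\langle F(y)\rangle.\tag{8}$$

The potential $\Phi$ is strictly convex and has its minimum at zero. Consequently, its sublevel sets are compact and the map $Y\mapsto J^*(Y)$ is one-to-one. The entropy production is therefore a single-valued function of the flux on the range of this map:

$$\Sigma(J)=Y\cdot J=\langle yf(y)\rangle\quad\text{for }J=J^*(Y).\tag{9}$$

By (5), it equals $-s(-J|Y)$, which is how $\Sigma(J)$ was obtained in [7].

In this notation, Ziegler's condition $\Sigma(J)=X\cdot J$ becomes

$$(X-Y)\cdot J^*(Y)=\langle(x-y)f(y)\rangle=0.\tag{10}$$

We call such $Y$, and the corresponding fluxes, admissible. By convexity, (10) implies $\Phi(Y)\le\Phi(X)$. The admissible set is thus compact, and $\Sigma$ attains a maximum $\Sigma_Z$ on it. Let $J_Z$ be any maximizing flux, and let $\Sigma^*=\langle xf(x)\rangle$ be the entropy production of the most probable flux. Since $Y=X$ is admissible, $\Sigma_Z\ge\Sigma^*$.

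---

¹ The transition probability of [7] corresponds to $n=2$, $\nu=0$, $N=1$, and $G=(4\gamma^0)^{-1}$. The signs of both $X$ and $J$ are opposite to those used there.

## 3 Informational approach: trajectory entropy of Ziegler's flux

Let us first ask how far $J_Z$ is from maximizing the trajectory entropy. In this section the kinetics is symmetric, so $f(x)=\sinh(x/2)$ for the jump channels. Then (3) becomes $H(\xi)=[\Phi(X+2\xi)-\Phi(X)]/2$. For $J=J^*(Y)$, the supremum in (4) is reached at $\xi=(Y-X)/2$, which gives

$$-2s(J|X)=\langle F(x)-F(y)-(x-y)f(y)\rangle.\tag{11}$$

For an admissible flux, the last term sums to zero.

Put $q=(A/2)\coth(A/2)$, with $q=1$ at $A=0$. We show that, for every channel and every real $y$,

$$xf(y)+q\,[F(x)-F(y)]\le\tfrac12\left(q+q^{-1}\right)xf(x).\tag{12}$$

The case $x=0$ is immediate. Since $f$ is odd and $F$ is even, it suffices to take $x>0$ and $y\ge0$.

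For $y\ge x$, the ratio $xf'(y)/f(y)$ equals $(x/2)\coth(y/2)\le q$ for a jump channel and $x/y\le q$ for a Gaussian channel. The left-hand side of (12) is therefore non-increasing in $y$ there.

It remains to take $y=tx$ with $0\le t\le1$. Convexity gives $f(ux)\le uf(x)$ for $0\le u\le1$, so the left-hand side is at most $[t+q(1-t^2)/2]\,xf(x)$. The bracket is largest at $t=1/q$, where it equals $(q+q^{-1})/2$. This proves (12).

Summing (12) over the channels and using (9)-(11), we find for every admissible flux

$$\Sigma(J)-2q\,s(J|X)\le\tfrac12\left(q+q^{-1}\right)\Sigma^*.$$

Now set $J=J_Z$, and use $\Sigma_Z\ge\Sigma^*$ and $z\coth z\le1+z^2/3$:

$$0\le-s(J_Z|X)\le\frac14\left(1-\frac1q\right)^2\Sigma^*\le\frac{A^4}{576}\,\Sigma^*.\tag{13}$$

Thus, **for symmetric kinetics Ziegler's flux maximizes the trajectory entropy up to the deficit (13), at any distance from equilibrium.** For comparison, the deficit of the reversed flux $-J^*$ is $\Sigma^*$. If there are no jumps, (13) gives $J_Z=J^*=GX$, which is the result of [7].

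## 4 Thermodynamic approach: the best bound on Ziegler's maximum

We now ask the reverse question: how far is $J^*$ from maximizing the entropy production? Both classes of kinetics are treated together. The problem will be reduced to an inequality for a single channel, and equality will be realized with two channels.² We take $A>0$; for $A=0$ the upper bound below holds with $g(t)=t$ and $k_0=R=1$.

For symmetric and monotone kinetics, respectively, define

$$g_s(t)=\begin{cases}t,&0\le t\le1,\\[1mm] \dfrac{\sinh(tA/2)}{\sinh(A/2)},&t\ge1,\end{cases}\qquad g_m(t)=\begin{cases}\dfrac{1-e^{-tA}}{1-e^{-A}},&0\le t\le1,\\[3mm] \dfrac{e^{tA}-1}{e^A-1},&t\ge1.\end{cases}\tag{14}$$

We omit the subscript when either may be used. Let us show that every channel with $x\neq0$ satisfies

$$f(tx)/f(x)\le g(t),\qquad t\ge0.\tag{15}$$

For a Gaussian channel this says $t\le g(t)$. It holds because each of the four formulas in (14) equals 0 at $t=0$ and 1 at $t=1$, while those used for $t\le1$ are concave and those used for $t\ge1$ are convex.

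For a jump channel we may take $0<x\le A$, replacing $r$ by $-r$ if necessary. For symmetric kinetics and $t\le1$, (15) follows from the convexity of $\sinh$. In the other three cases,

$$f(tx)/f(x)\le\varphi(tx)/\varphi(x),$$

with $\varphi$ given in the table. For monotone kinetics this follows from the two forms of (7), since $w_r(tx)\le w_r(x)$ for $t\le1$ and $w_{-r}(-tx)\le w_{-r}(-x)$ for $t\ge1$.

| Case | $\varphi(z)$ | $E(z)=z\varphi'(z)/\varphi(z)$ |
|---|---|---|
| symmetric, $t\ge1$ | $\sinh(z/2)$ | $(z/2)\coth(z/2)$, increasing |
| monotone, $t\le1$ | $1-e^{-z}$ | $z/(e^z-1)$, decreasing |
| monotone, $t\ge1$ | $e^z-1$ | $z/(1-e^{-z})$, increasing |

For $t>0$, the derivative of $\ln[\varphi(tx)/\varphi(x)]$ with respect to $\ln x$ is $E(tx)-E(x)$, which is non-negative in all three cases. The ratio is therefore largest at $x=A$, where it equals $g(t)$. This proves (15).

For $k>0$, consider

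$$m_k(t)=(1+k-kt)\,g(t),\qquad0\le t\le1+1/k.$$

Let $M_-(k)$ and $M_+(k)$ be its maxima over $t\le1$ and $t\ge1$. Both are continuous in $k$. Let $q_-<q_+$ be the left and right derivatives of $g$ at $t=1$:

$$q_-=1,\quad q_+=q\quad\text{for }g_s;\qquad q_-=\frac A{e^A-1},\quad q_+=q_-+A\quad\text{for }g_m.\tag{16}$$

On each side of $t=1$, the function $\ln m_k$ is concave. Also, $m_k(1)=1$, and the one-sided derivatives there are $q_\pm-k$. Hence $M_-(k)=1$ for $k\le q_-$. For $k>q_-$, the maximum exceeds 1 and is reached at some $t<1$, so $M_-$ is strictly increasing. In the same way, $M_+$ is strictly decreasing for $k<q_+$ and equals 1 for $k\ge q_+$.

There is therefore a unique $k_0\in(q_-,q_+)$ with $M_-(k_0)=M_+(k_0)$. The common value is

$$R(A)=\min_{k>0}\ \max_{t\ge0}\ (1+k-kt)\,g(t),\tag{17}$$

and $m_{k_0}$ takes this value at two points $t_1,t_2$ with $0<t_1<1<t_2$.

We can now prove that, for every channel and every real $y$,

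$$[x+k_0(x-y)]\,f(y)\le R(A)\,xf(x).\tag{18}$$

If $x=0$, the left-hand side is $-k_0yf(y)\le0$. Otherwise, put $y=tx$ and divide by $xf(x)>0$. The left-hand side becomes $(1+k_0-k_0t)f(tx)/f(x)$. This is non-positive for $t\le0$ and for $t\ge1+1/k_0$. For the remaining $t$, it is at most $m_{k_0}(t)\le R(A)$ by (15).

Let us sum (18) over the channels for an admissible $Y$. By (10), the term with $k_0$ vanishes and $\langle xf(y)\rangle=\Sigma(J)$. Therefore

$$\boxed{\ \Sigma^*\le\Sigma_Z\le R(A)\,\Sigma^*.\ }\tag{19}$$

To see that $R(A)$ cannot be lowered, take $n=2$, $X=(A,A)$, and two processes along the unit vectors $e_1,e_2$. For symmetric kinetics, the first process is Gaussian and the second consists of the jumps $\pm e_2$. For monotone kinetics both are jump processes, with $w_{e_1}=w_{-e_2}=1$ and $w_{-e_1}(x)=w_{e_2}(x)=e^x$. In each case (15) is an equality for the first process when $t\le1$ and for the second when $t\ge1$.

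Choose the weights of the two processes so that their contributions to $\Sigma^*$ are

$$\sigma_1=(t_2-1)\,g(t_2),\qquad\sigma_2=(1-t_1)\,g(t_1).$$

For $Y=(t_1A,tA)$ with $t\ge1$, the left-hand side of (10) is

$$(1-t_1)\,g(t_1)\,\sigma_1-(t-1)\,g(t)\,\sigma_2.\tag{20}$$

It vanishes at $t=t_2$. At this admissible point (18) is an equality for both processes, so $\Sigma_Z=R(A)\Sigma^*$. For $n>2$, one adds Gaussian channels with zero force.

The two processes in this example are independent, a case excluded in [14]. The exclusion does not improve the factor. Indeed, let us couple them by any further jumps with $|r\cdot X|\le A$ and a small weight $\varepsilon$. Since (20) changes sign at $t_2$, the perturbed condition (10) has a root tending to $t_2$. Hence $\Sigma_Z/\Sigma^*\to R(A)$ as $\varepsilon\to0$.

Thus, **the most probable flux maximizes the entropy production up to the factor (17), whatever the number of parameters and the couplings between them. In each class of kinetics this factor is the best possible for every $A$.**

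Let us find its limiting forms. As $A\to0$, we have $q_\pm\to1$, and each branch of $g$ tends to $t$ together with two derivatives, uniformly on bounded intervals. So $m_{k_0}''\to-2$ uniformly on each side of $t=1$. It follows that

$$1-t_1\sim\frac{k_0-q_-}2,\qquad t_2-1\sim\frac{q_+-k_0}2,\qquad R-1\sim(1-t_1)^2\sim(t_2-1)^2.$$

Hence $1-t_1\sim t_2-1\sim(q_+-q_-)/4$, and (16) gives

$$R_s-1\sim\frac{A^4}{2304},\qquad R_m-1\sim\frac{A^2}{16}\qquad(A\to0).\tag{21}$$

The same example shows that the power $A^4$ in (13) is exact. Every channel contributes a non-negative amount to (11). In the extremal symmetric system, the Gaussian channel alone gives $-s(J_Z|X)\ge(1-t_1)^2\sigma_1/4$, where $1-t_1\sim A^2/48$ and $\sigma_1/\Sigma^*\to1/2$.

For $A\to\infty$, put $b=A/2$ for symmetric kinetics and $b=A$ for monotone kinetics. Then $g(1+u)e^{-bu}\to1$ uniformly in $u\ge0$, so

$$M_+(k)\sim\max_{u\ge0}\,(1-ku)e^{bu}=\frac kb\,e^{b/k-1}\qquad(k\le b).$$

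Take $k=cb/\ln b$. Then $M_+/k\sim b^{1/c-1}/e$, which tends to infinity for $c<1$ and to zero for $c>1$. For symmetric kinetics, $M_-=(1+k)^2/(4k)\sim k/4$. For monotone kinetics, $m_k(A^{-1/2})\le M_-\le1+k$, so $M_-\sim k$. In both cases $k_0\sim b/\ln b$, and

$$R_s\sim\frac A{8\ln A},\qquad R_m\sim\frac A{\ln A}\qquad(A\to\infty).\tag{22}$$

At finite $A$, any choice of $k$ in (17) gives an upper estimate. The choice $k=q$ yields

$$R_s\le1+\frac{(q-1)^2}{4q}\le1+\frac{A^4}{576},$$

so $R_s(1)<1.002$. For $A=20$, roughly the affinity of ATP hydrolysis in a cell, the choice $k=4.3$ and the inequality $g_s(1+u)\le e^{qu}$ give $R_s(20)<1.64$.

---

² This plan is borrowed from Roughgarden's analysis of selfish routing [16], where the worst case is also a network of two links. The variational problem and the resulting factor are different here.

## 5 Exact agreement of the two approaches

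In this section $\partial w_r/\partial x$ is assumed to be continuous in $(r,x)$. Suppose that $Y=X$ is a local maximum of $Y\cdot J^*(Y)$ under (10). The gradient of the constraint at this point is $-J^*(X)\ne0$. By Lagrange's rule, the gradient of $X\cdot J^*(X)$ is parallel to $J^*(X)$, that is,

$$\sum_lX_l\left(J_j^*\,\frac{\partial J_l^*}{\partial X_i}-J_i^*\,\frac{\partial J_l^*}{\partial X_j}\right)=0\quad\text{for all }i,j.\tag{23}$$

This is a known form of Ziegler's orthogonality condition [2, 12]. Our task is to find the systems that satisfy it.

Let (23) hold for all $X$. By (8), the matrix $\partial J_l^*/\partial X_i$ is symmetric, so (23) says that the radial derivative of $J^*$ is parallel to $J^*$. The direction of $J^*(\lambda X)$ is then independent of $\lambda>0$. As $\lambda\to0$, it tends to the direction of $LX$, where

$$L=G+\frac12\int rr^T\,w_r(0)\,\nu(dr)\tag{24}$$

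is the positive definite Onsager matrix.

Let us pass to the coordinates $r\to L^{-1/2}r$, $X\to L^{1/2}X$, in which $L$ is the unit matrix. Then $\nabla\Phi(X)$ is parallel to $X$. Since spheres are connected for $n\ge2$, we obtain $\Phi=\phi(|X|)$.

Conversely, let $\Phi$ have this form (compare [12]). Then (10) gives $|Y|^2=X\cdot Y$, or $|X|^2-|Y|^2=|X-Y|^2$. The entropy production $|Y|\phi'(|Y|)$ is strictly increasing in $|Y|$, so $Y=X$ is its only maximizer. Hence, for monotone kinetics, the two rules agree at all forces if and only if $\Phi$ is a function of $X\cdot LX$.

For symmetric kinetics this condition can be expressed through the fluctuations. We keep the coordinates in which $L$ is the unit matrix, and write

$$\Phi(X)=\tfrac12X\cdot GX+2\int[\cosh(r\cdot X/2)-1]\,\nu(dr).\tag{25}$$

The Taylor coefficients of (25) determine all moments of $\nu$ of even order four or higher, and the odd moments vanish. If $\Phi$ is radial, the measure $|r|^4\nu(dr)$ therefore has the same moments as its image under any orthogonal transformation. The supports are bounded, so the two measures coincide by the Weierstrass approximation theorem. As $\nu$ has no mass at zero, it is isotropic.

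Conversely, if $\nu$ is isotropic, (24) shows that $G$ is a multiple of the unit matrix, and (25) is radial. Finally, the left-hand sides of (23) are analytic, so (23) holds either everywhere or only on a set of measure zero.

Thus, **for symmetric kinetics there are only two possibilities. If the jump distribution is isotropic in the coordinates where $L$ is the unit matrix, then $J_Z=J^*$ at every force. Otherwise $\Sigma_Z>\Sigma^*$ at almost every force.**

The Gaussian model is the case $\nu=0$. A nonlinear example of exact agreement is given by $n=3$, $G=0$, and jumps distributed uniformly over the unit sphere, for which $\Phi\propto\sinh(|X|/2)/(|X|/2)-1$. On the other hand, an isotropic $\nu$ has no atoms. A single discrete type of jump therefore destroys the agreement, however the fluxes are coupled.

So far the kinetic coefficients have been fixed. One may instead read $\Sigma(J)$ from the actual states of a system, as in [13], so that these coefficients change with the force. The flux then need not be a gradient. Condition (23) is still necessary wherever $J^*\neq0$, because its derivation did not use (8).

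Let $J^*(X)$ be analytic on a connected open set $U$, and let its Jacobian matrix have rank at least two at some point. We work in the field of ratios of analytic functions on $U$. Let $K$ be the subfield generated by the constants and the exponentials $e^{a\cdot X}$, $a\in\mathbb R^n$. Let $\bar K$ be the field of elements algebraic over $K$. Differentiating a minimal polynomial shows that $\bar K$ is closed under differentiation. Assume that every $J^*_l$ belongs to $\bar K$.

Products of monomials in $X$ with distinct exponentials are linearly independent. So $X_1,\dots,X_n$ are algebraically independent over $K$, and hence over its algebraic extension $\bar K$.

Suppose that (23) holds on a set of positive measure. By analyticity it holds throughout $U$. It is then a linear relation between the $X_l$ with coefficients in $\bar K$, and each coefficient must vanish:

$$J_j^*\,\frac{\partial J_l^*}{\partial X_i}=J_i^*\,\frac{\partial J_l^*}{\partial X_j}\quad\text{for all }i,j,l.\tag{26}$$

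On the dense set where $J^*\neq0$, all the gradients $\nabla J_l^*$ are then parallel to $J^*$. By continuity the rank is at most one everywhere, which is a contradiction.

The assumption $J_l^*\in\bar K$ holds for two wide families of systems.

1) *Stationary currents of a finite irreducible Markov network* whose rates are rational functions of exponentials $e^{a\cdot X}$. Arrhenius, Butler–Volmer, and Glauber rates are of this kind. By Cramer's rule, the currents belong to $K$. Having two independent fluxes means here that the rank condition holds.

2) *Relaxation of a closed mass-action network with detailed balance* and stoichiometric rank $n\ge2$. Write the concentrations as $c=c^{eq}+\Gamma\alpha$, where the $n$ columns of $\Gamma$ are independent integer reaction vectors. The force $X=-\Gamma^T\ln(c/c^{eq})$ is the gradient of an entropy with negative definite Hessian on the convex set $c>0$. So $\alpha$ is an analytic function of $X$ on a connected open set. The $n$ algebraically independent functions $e^{X_l}$ are rational in $\alpha$, and the field $\mathbb R(\alpha)$ has transcendence degree $n$. Hence each $\alpha_l$ belongs to $\bar K$, and so does each flux, being a polynomial in $\alpha$. At equilibrium the Jacobian is the Onsager matrix, of rank $n$.

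Thus, **in every such network with at least two independent fluxes, and at almost every force, the actual flux is not even a local maximum in Ziegler's problem.** The three-state counterexample of [13] is one member of the second family.

Under this convention no bound like (19) exists either. Consider the chain $1\rightleftarrows2\rightleftarrows3$ with equilibrium probabilities $(\eta,\eta,1-2\eta)$. Let $u_i$ be the ratio of a probability to its equilibrium value. Choose the rates so that the fluxes are $u_1-u_2$ and $\varepsilon(u_2-u_3)$; the forces are $\ln(u_1/u_2)$ and $\ln(u_2/u_3)$.

Take the actual state $u\propto(e^A,1,1)$ and the trial state $u\propto(Be^{A/2},B,1)$ with $B>1$. The trial state is admissible if $\varepsilon$ is chosen from

$$\varepsilon(B-1)\ln B=\tfrac12AB\,(e^{A/2}-1).$$

As $\eta\to0$, both normalizing factors tend to one, and the ratio of the trial entropy production to the actual one tends to $B/(e^{A/2}+1)$. This is arbitrarily large at any fixed $A>0$.

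## 6 Conclusion

We have compared the two maximization rules for Gaussian and jump fluctuations with detailed balance, with no restriction on the number of parameters or on the deviation from equilibrium. The results are as follows.

- Ziegler's maximum exceeds the actual entropy production by at most the factor (17). This factor is attained for every $A$, both for symmetric and for monotone kinetics.

- For symmetric kinetics, the trajectory entropy of Ziegler's flux obeys (13). The power $A^4$ there is exact, although we do not claim that the constant is.

- For symmetric kinetics, the two rules agree at all forces if and only if the jumps are isotropic in the Onsager metric. For the mass-action and Markov networks of Section 5 they disagree almost everywhere, which confirms the expectation of [13] for these classes.

Three remarks on the status of MEPP follow from these results.

1) The agreement found in [7] rests on a symmetry: Gaussian fluctuations can always be made isotropic by a linear change of variables. Discrete elementary events lack this symmetry, and coupling between the fluxes does not restore it.

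2) As an approximation, the principle is more accurate than the counterexamples suggest. For symmetric kinetics, the relative deviation of the fluxes from Onsager's linear law is in general of order $A^2$, whereas the relative error of Ziegler's maximum is at most of order $A^4$. Far from equilibrium the fluxes grow exponentially, while the error factor grows more slowly than $A$.

3) The guarantee (19) concerns the relation between fluxes and forces at fixed kinetic coefficients, and the last example of Section 5 shows that this condition cannot be dropped. It does not extend to the use of MEPP for choosing between several nonequilibrium regimes. Within its scope it can be tested, since it involves only the flux–force relation and the largest elementary affinity.
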